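\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
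\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\maps}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\row}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Which homotopy algebras come from one-sided transfer?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, over any commutative ring, the $A_\infty$-structures that are isotopic to a transfer over a chain map having only a left homotopy inverse. Markl and Rogers did this for chain homotopy equivalences, in response to a question of Sullivan. We show that a structure comes from transfer exactly when two canonical homology classes vanish. Over a $\Q$-algebra, a third class decides whether it is the transfer of a prescribed structure, and so replaces an infinite sequence of obstructions. In positive characteristic no class compatible with field extensions can do this. In characteristic zero the results hold for $\cP_\infty$-algebras, with no side conditions.
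\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The operations $\mu=(\mu_2,\mu_3,\ldots)$ of an $A_\infty$-algebra \cite{Sta} make a chain complex associative up to a coherent system of homotopies. Unlike a strictly associative product, such a structure can be moved from one complex to another. It is enough to have \textbf{transfer data}, that is, two chain maps and a homotopy
\begin{equation}\label{eq:data}
f\maps (A,d)\rightleftarrows (A',d') : g,\qquad gf-\id_A=dh+hd .
\end{equation}
The sums over trees of \cite{KS,M06,Mer} then turn each $A_\infty$-structure $\mu$ on $A$ into an $A_\infty$-structure $\Tr_{f,g,h}(\mu)$ on $A'$. We call it an \textbf{explicit transfer of $\mu$ over $f$}. As Markl showed in \cite{M06}, nothing needs to be assumed about $fg$.

D.~Sullivan asked which structures on $A'$ are equivalent to a transferred one. Markl and Rogers answered this when $fg$ is also homotopic to the identity. Recall that an \textbf{isotopy} is a weak $A_\infty$-morphism whose linear part is the identity.

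\begin{theorem*}[{\cite[Theorem~2]{MR}}]
Let $f$ be a chain homotopy equivalence. An $A_\infty$-structure $\mu'$ on $A'$ is isotopic to $\Tr_{f,g,h}(\mu)$ if and only if $f$ extends to a weak morphism $(A,\mu)\to(A',\mu')$.
\end{theorem*}

This leaves two things open. First, the statement is false for general transfer data, as is observed in \cite{MR} for $A=0$. Over a ring it can fail even when $f$ is a quasi-isomorphism (Example~\ref{ex:acyclic}). Second, the existence of the extension is tested by an infinite sequence of obstructions \cite[Corollary~8]{MR}, each of which is defined only after the lower components of the extension have been chosen.

In this paper we answer Sullivan's question for arbitrary transfer data, and we express the answer through homology classes whose definition involves no choices.

\medskip\noindent\textbf{Conventions.}
We work over a commutative unital ring $R$. It is a field in Sec.~\ref{sec:field}, and it contains $\Q$ in Secs.~\ref{sec:kappa}, \ref{sec:bary} and~\ref{sec:Pinf}. Complexes are homological and unbounded, and no finiteness or projectivity is assumed. The symbol $\simeq$ denotes chain homotopy, and $[X,Y]=H_0\Hom(X,Y)$. We write $(u,v)$ for a map into a direct sum and $\row{u,v}$ for a map out of one. The underlying complex of an $A_\infty$-algebra is suspended once and for all, so that all operations have degree $-1$ and all components of morphisms have degree $0$. The only signs are then Koszul signs. Operads appear only in Sec.~\ref{sec:Pinf}.

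\section{Summary of results}\label{sec:summary}

Fix an \emph{arbitrary} chain map $f\maps A\to A'$ and an $A_\infty$-structure $\mu'$ on $A'$. The first question below is \cite[Question~2]{MR} with the hypothesis on $f$ removed. The second is its intrinsic version.

\begin{question}\label{Q1}
Given an $A_\infty$-structure $\mu$ on $A$, when is $\mu'$ isotopic to an explicit transfer of $\mu$ over $f$?
\end{question}

\begin{question}\label{Q2}
When is $\mu'$ isotopic to an explicit transfer over $f$ of some $A_\infty$-structure on $A$?
\end{question}

Let $q\maps A'\to K$ be the inclusion into the mapping cone of $f$. The answers involve three homology classes.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|p{6.9cm}|c|}
\hline
\textbf{Class}&Depends on&Meaning&Sec.\\
\hline\hline
$\alpha$&$f,\mu'$&obstruction to a homotopy section of $q$ that annihilates $A'$ up to coherent homotopy&\ref{sec:classes}\\
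\hline
$\beta$&$f,\mu'$&the class of $q\mu'$, that is, of the operations $\mu'_n$ modulo the image of $f$&\ref{sec:classes}\\
\hline
$\kappa$&$f,\mu,\mu'$&the class of the family $\mu'_nf^{\ot n}-f\mu_n$; defined when $\Q\subseteq R$&\ref{sec:kappa}\\
\hline
\end{tabular}
\end{center}

\subsection{Main results}

\begin{mainthm*}
Let $f\maps A\to A'$ be any chain map, and let $\mu$ and $\mu'$ be $A_\infty$-structures on $A$ and $A'$.
\begin{enumerate}[\rm(1)]
\item The structure $\mu'$ is isotopic to an explicit transfer of $\mu$ over $f$ if and only if $\alpha=0$ and $f$ extends to a weak morphism $(A,\mu)\to(A',\mu')$.
\item It is isotopic to an explicit transfer over $f$ of some structure on $A$ if and only if $\alpha=0$ and $\beta=0$. That structure is then unique up to isotopy.
\item If $\Q\subseteq R$, then $\mu'$ is isotopic to an explicit transfer of $\mu$ over $f$ if and only if $\alpha=0$ and $\kappa=0$.
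\end{enumerate}
\end{mainthm*}

If $f$ is a chain homotopy equivalence, then $K$ is contractible and $\alpha=0$. Part~(1) is then the theorem of Markl and Rogers, and part~(3) replaces their sequence of obstructions by one class. This class can be nonzero for structures that are isotopic up to every finite arity (Example~\ref{ex:phantom}). The restriction on $R$ in part~(3) is essential: for no prime $p$ is there a complete obstruction class over $\mathbb F_p$ that is compatible with finite field extensions (Example~\ref{ex:charp}).

Theorem~\ref{thm:isotopy} treats the case in which $g$ is prescribed as well. It implies that explicit transfer is functorial and injective on isotopy classes. The isotopy class does depend on $g$ in general, and Corollary~\ref{cor:depend} determines this dependence. Over a field we make $\alpha$ and $\beta$ concrete, and we also answer Question~\ref{Q1} up to weak isomorphism and up to weak equivalence (Sec.~\ref{sec:field}). We have nothing to add to \cite{MR} about equality or strict isomorphism. In Sec.~\ref{sec:Pinf} we extend the results to algebras over cobar constructions in characteristic zero, in particular to $\cP_\infty$-algebras for a Koszul operad~$\cP$.

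\subsection{Earlier work}
Markl \cite{M24} proved that transfers over chain homotopy equivalences form a discrete bifibration on isotopy classes, also for $\cP_\infty$-algebras. For quasi-isomorphisms over a field of characteristic zero, see also \cite{DHR}. At the other extreme, the case $A=0$ of part~(1) for $L_\infty$-algebras is Bandiera's theorem that the splitting property characterizes homotopy abelian algebras \cite{Ban}; see \cite{SW} for a recent treatment. The idea of splitting off a trivial factor by means of an evaluation map is familiar from the theory of Gottlieb groups, and Proposition~\ref{prop:core} is an algebraic analogue of Oprea's decomposition theorem \cite{Op}.

A single complete obstruction class is known for formality, namely the Kaledin class; see \cite{Em1}. For two arbitrary structures, Emprin's obstruction sequences \cite{Em2} detect isotopy modulo each step of the filtration, and they detect isotopy itself under boundedness or weight grading assumptions. Our proof of part~(3) adapts the retraction argument of Campos, Petersen, Robert-Nicoud and Wierstra \cite[Sec.~1]{CPRW}. We phrase it as a center of mass construction in the manner of \cite{BK}. A failure of descent in positive characteristic, for gauge formality, was found by Emprin \cite{Em3}. Example~\ref{ex:charp} is a small instance of the same phenomenon.

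\section{A reminder on weak morphisms and transfers}\label{sec:trans}

\subsection{The bar construction}\label{sec:bar}
Let $C(A)=\bigoplus_{w\ge0}C_w(A)$ be the reduced tensor coalgebra, where $C_w(A)=A^{\ot(w+1)}$ is the part of \textbf{weight} $w$. Put $\cH(A,B)=\Hom(C(A),B)$, and let $\cF_n$ be the submodule of maps that vanish in weights below $n$. A linear map $A\to B$ is regarded as an element of $\cH(A,B)$ supported in weight~$0$.

A degree $0$ element $F\in\cH(A,B)$ determines a coalgebra map $\hat F\maps C(A)\to C(B)$, and we write $F'\odot F=F'\hat F$. An element $x\in\cH(A,A)$ determines a coderivation~$\tilde x$. An $A_\infty$-structure is an element $\mu\in\cF_1\cH(A,A)$ of degree $-1$ such that $\delta=\tilde d+\tilde\mu$ squares to zero. Since $\delta^2$ is a coderivation, this means
\begin{equation}\label{eq:MC}
d\mu+\mu\delta=0 .
\end{equation}
The \textbf{curvature} of a degree $0$ element $F\in\cH(A,A')$ is
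\[
\cR(F)=(d'+\mu')\hat F-F\delta ,
\]
and $F$ is a weak morphism if $\cR(F)=0$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item The map $\delta'\hat F-\hat F\delta$ is the coderivation along $\hat F$ with projection $\cR(F)$. In particular, it lowers weight by at least $n$ if $\cR(F)\in\cF_n$. This holds whether or not $\delta$ and $\delta'$ square to zero.
\item If the linear part of $U$ is invertible, then so is $\hat U$. If $U\in\id+\cF_1$, then conjugation by $\hat U$ takes $A_\infty$-structures to isotopic $A_\infty$-structures.
\item Each functor $C_w$ preserves chain homotopy equivalences.
\item The direct sum of two algebras, with all mixed operations zero, is an algebra $B\times B'$, and $\cR(F,F')=(\cR(F),\cR(F'))$. The inclusions and the projections are strict morphisms.
\end{enumerate}
For a complex $L$, let $L_\triv$ be $L$ with the zero structure. A weak morphism $B\to L_\triv$ is the same as a chain map $(C(B),\delta)\to L$.

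We call a chain map between $A_\infty$-algebras \textbf{extendable} if it is the linear part of a weak morphism. Composites and pairs $(u,v)$ of extendable maps are extendable. In the language of \cite{MR}, $f$ is extendable when $\mu'$ is a transfer of $\mu$ ``over the chain map''~$f$.

\subsection{The explicit transfer and the mapping cone}\label{sec:cone}
The cone $K$ of $f$ is the direct sum of $A'$ and the suspension of $A$. Let $q\maps A'\to K$ and $t\maps A\to K$ be the inclusions, of degrees $0$ and $1$. Then $d_Kq=qd'$ and $d_Kt+td=qf$.

Given transfer data \eqref{eq:data}, define $G$ and $\pi$ by induction on weight, and then define $\nu$ and $P$, by
\begin{equation}\label{eq:transfer}
G=g+h\pi,\qquad \pi=\mu\hat G,\qquad \nu=f\pi,\qquad P=q+t\pi .
\end{equation}
Unfolding the recursion expresses $\pi$ as the sum over planar trees with $g$ at the leaves, $\mu$ at the vertices and $h$ on the internal edges. Thus $\nu=\Tr_{f,g,h}(\mu)$. The assertions about $\nu$ and $G$ in the next lemma are in \cite{M06}. We include a proof because it also gives the assertion about $P$.

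\begin{lemma}\label{lem:transfer}
The element $\nu$ is an $A_\infty$-structure, and $G\maps(A',\nu)\to(A,\mu)$ and $P\maps(A',\nu)\to K_\triv$ are weak morphisms.
\end{lemma}

\begin{proof}
Put $\delta_\nu=\tilde d'+\tilde\nu$ and $E=d\pi+\pi\delta_\nu$. Then
\[
\cR(G)=(dh+\id-gf)\pi-h\pi\delta_\nu=-hE .
\]
By \eqref{eq:MC} we also have $E=-\mu(\delta\hat G-\hat G\delta_\nu)$. Since $\mu\in\cF_1$, fact (F1) shows that $E\in\cF_n$ implies $E\in\cF_{n+1}$. Hence $E=0$ and $\cR(G)=0$. Finally, $d'\nu+\nu\delta_\nu=fE=0$ and $d_KP-P\delta_\nu=-tE=0$.
\end{proof}

Put $e=\id_{A'}-fg$, and define $i\maps K\to A'$ by $iq=e$ and $it=-fh$. This is a chain map, because $-f(dh+hd)=ef$.

\begin{lemma}\label{lem:cone}
The maps $(g,q)\maps A'\to A\oplus K$ and $\row{f,i}\maps A\oplus K\to A'$ are mutually inverse chain homotopy equivalences, and $fg+iq=\id_{A'}$. Moreover,
\[
qi\simeq\id_K,\qquad ei\simeq i,\qquad qe\simeq q .
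\]
\end{lemma}

\begin{proof}
For every complex $X$, the map $g_*$ splits the long exact sequence of the cone into sequences $0\to[X,A]\to[X,A']\to[X,K]\to0$. So $(g,q)$ is a chain homotopy equivalence. Its left inverse $\row{f,i}$ is therefore a homotopy inverse, which gives $gi\simeq0$ and $qi\simeq\id_K$. The last two relations follow from $gi\simeq0$ and $qf\simeq0$.
\end{proof}

\section{Classifying one-sided transfers}\label{sec:class}

\subsection{Annihilating maps}\label{sec:ann}
Let $(B,\omega)$ be an $A_\infty$-algebra and $L$ a complex. The codifferential $\delta$ of $B\times L_\triv$ preserves the number of letters from $L$ in a word. Let $C(B;L)$ be the span of the words with exactly one such letter, and put
\[
\cN(L,B)=\Hom(C(B;L),B)\subseteq\cH(B\oplus L,B\oplus L).
\]
For $\phi\in\cN(L,B)$, the coderivation $\tilde\phi$ lowers the number of letters from $L$ by one. The projection of $[\delta,\tilde\phi]$ is
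\[
\partial\phi=(d+\omega)\tilde\phi-(-1)^{|\phi|}\phi\delta\ \in\ \cN(L,B),
\]
so $\partial$ is a differential on $\cN(L,B)$. Its degree $0$ cycles are the morphisms of $A_\infty$-bimodules from $L$, with zero actions, to $B$.

We call $\Ann(B)=\cN(R,B)$ the \textbf{derived annihilator} of $B$. Evaluation on the one-letter word $1\in R$ is a chain map $\ev\maps\Ann(B)\to B$. The isomorphism $C(B;L)\cong L\ot C(B;R)$ identifies the complexes $\cN(L,B)$ and $\Hom(L,\Ann(B))$.

\begin{definition}
A chain map $j\maps L\to B$ is \textbf{annihilating} if $j=\phi|_L$ for a degree $0$ cycle $\phi\in\cN(L,B)$, that is, if $j$ factors through $\ev$ by a chain map. A chain map $p\maps B\to L$ is \textbf{coannihilating} if $p\maps B\to L_\triv$ is extendable, that is, if $p$ extends to a chain map $C(B)\to L$.
\end{definition}

For instance, if $B$ is a dg associative algebra, then a chain map into its two-sided annihilator is annihilating, and a chain map that kills all products is coannihilating.

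Annihilating maps are closed under linear combinations and under precomposition with chain maps. Coannihilating maps are closed under linear combinations, postcomposition with chain maps, and precomposition with extendable maps. Both properties are invariant under chain homotopy. Indeed, as maps of graded modules, $\ev$ has a section and $B\to C(B)$ has a retraction, so homotopies can be lifted and extended.

We need three further properties, which are proved in Secs.~\ref{sec:integrate} and~\ref{sec:lift} independently of the rest of this section.
\begin{enumerate}[(T1)]
\item A chain map $j\maps L\to B$ is annihilating if and only if $\row{\id,j}\maps B\times L_\triv\to B$ is extendable (Proposition~\ref{prop:integrate}).
\item If $u$ is extendable, $j$ is annihilating and $p$ is coannihilating, then every chain map homotopic to $u+jp$ is extendable (Corollary~\ref{cor:perturb}).
\item A homotopy inverse of an extendable chain homotopy equivalence is extendable (Proposition~\ref{prop:inverse}).
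\end{enumerate}
The main one is (T1), which turns a nonlinear extension problem into a linear one.

\subsection{Isotopy to a given transfer}\label{sec:isotopy}

\begin{theorem}\label{thm:isotopy}
Fix transfer data \eqref{eq:data} and $A_\infty$-structures $\mu$ on $A$ and $\mu'$ on $A'$. Put $e=\id-fg$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The structure $\mu'$ is isotopic to $\Tr_{f,g,h}(\mu)$.
\item The map $f\maps(A,\mu)\to(A',\mu')$ is extendable, and $e$ is annihilating for $\mu'$.
\item The map $g\maps(A',\mu')\to(A,\mu)$ is extendable, and $e$ is coannihilating for $\mu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cone}, $e=iq$ is annihilating if and only if $i$ is, and it is coannihilating if and only if $q$ is.

(a)$\Rightarrow$(c). Precompose $G$ and $P$ with an isotopy $(A',\mu')\to(A',\nu)$.

(c)$\Rightarrow$(b). The equivalence $(g,q)\maps(A',\mu')\to A\times K_\triv$ is extendable. By (T3), so is $\row{f,i}$, and hence so is $f$. The map
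\[
A'\times K_\triv\to A\times K_\triv,\qquad (a',k)\mapsto(ga',\,qa'+k)
\]
is extendable too, and its composite with $\row{f,i}$ is $\row{\id,i}$. By (T1), $i$ is annihilating.

(b)$\Rightarrow$(a). Let $F$ extend $f$. By (T1), $\row{\id,i}$ extends to a weak morphism $M\maps(A',\mu')\times K_\triv\to(A',\mu')$. Then
\begin{equation}\label{eq:isotopy}
M\odot(F\odot G,\,P)\maps(A',\nu)\longrightarrow(A',\mu')
\end{equation}
is a weak morphism with linear part $fg+iq=\id$.
\end{proof}

\begin{corollary}\label{cor:depend}
\mbox{}
\begin{enumerate}[\rm(1)]
\item Explicit transfer induces an injective map $\Tr_{f,g}$ on isotopy classes. It depends only on the homotopy classes of $f$ and $g$, and
\[
\Tr_{f_2,g_2}\circ\Tr_{f_1,g_1}=\Tr_{f_2f_1,\,g_1g_2}.
\]
\item If $g$ and $g'$ are left homotopy inverses of $f$, then $\Tr_{f,g}(\mu)=\Tr_{f,g'}(\mu)$ if and only if $g'-g$ is annihilating for $\mu$. Hence the isotopy classes of explicit transfers of $\mu$ over $f$, if there are any, form a torsor under
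\[
\coker\bigl(\ev_*\maps[K,\Ann(A)]\to[K,A]\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (T2), condition (c) depends only on the isotopy class of $\mu$ and the homotopy classes of $f$ and $g$. If two structures on $A$ have isotopic transfers, then $gf$ is an extendable map between them by (b) and (c). By (T2) so is $\id_A$. For an iterated transfer, $g_1g_2$ is extendable and
\[
\id-f_2f_1g_1g_2=(\id-f_2g_2)+f_2(\id-f_1g_1)g_2
\]
is coannihilating. So (c) holds for the composite data.

(2) Give $A'$ the structure $\nu=\Tr_{f,g,h}(\mu)$ and put $v=g'-g$. Since $vf\simeq0$, we have $v\simeq ve$. Thus $\id-fg'\simeq(\id-fv)e$ is coannihilating. If $v$ is annihilating, then $g'\simeq g+ve$ is extendable by (T2), so $\nu$ satisfies (c) for the pair $f,g'$.

Conversely, suppose that the two transfers are isotopic. By (b), the map $fv=e-(\id-fg')$ is annihilating for $\nu$. Therefore
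\[
\row{\id,v}\simeq g\circ\row{\id,fv}\circ(f\times\id)\maps A\times A'_\triv\to A
\]
is extendable, and $v$ is annihilating by (T1).

Finally, the homotopy classes of left homotopy inverses of $f$ form a torsor under $\{v\in[A',A]: vf\simeq0\}$. The maps $v\mapsto vi$ and $u\mapsto uq$ identify this group with $[K,A]$, and both preserve annihilating maps.
\end{proof}

\begin{example}\label{ex:acyclic}
The condition on $e$ is needed even if $f$ is a quasi-isomorphism. Let $R=\Z/4$ and $A=0$. Let $A'$ be free on elements $a_n,b_n$ of degree $n\in\Z$, with $d'a_n=2a_{n-1}$ and $d'b_n=2b_{n-1}$. This complex is acyclic. Let $c_{m,n}$ be the coefficient of $z^n$ in the power series $(1+z)^{m+n}$. Put $\mu'_2(a_m,a_n)=c_{m,n}b_{m+n-1}$, and let all other operations on basis elements vanish. Since $c_{m,n}=c_{m-1,n}+c_{m,n-1}$, this is an $A_\infty$-structure, and both $f=0$ and $g=0$ are extendable. Modulo $2$ the differential vanishes and $\mu'_2$ does not. So $\mu'$ is not isotopic to the transfer, which is zero.
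\end{example}

\subsection{Necessary and sufficient conditions in terms of $f$ alone}\label{sec:classes}
Now let $f$ be any chain map, and give $A'$ the structure $\mu'$. Let $J$ be the cone of $q\circ\ev\maps\Ann(A')\to K$. We define
\[
\alpha=[K\hookrightarrow J]\in H_0\Hom(K,J),\qquad
\beta=[q\mu']\in H_{-1}\Hom\bigl(C(A')/A',K\bigr).
\]
Here $C(A')/A'$ carries the differential induced by $\delta'$, and $q\mu'$ is a cycle by \eqref{eq:MC}.

\begin{lemma}\label{lem:alpha}
The class $\alpha$ vanishes if and only if $f$ has a left homotopy inverse $g$ such that $\id-fg$ is annihilating.
\end{lemma}

\begin{proof}
The sequence $[K,\Ann(A')]\to[K,K]\to[K,J]$ is exact. So $\alpha=0$ if and only if there is an annihilating map $j\maps K\to A'$ with $qj\simeq\id_K$. Given $g$, take $j=i\simeq ei$.

Conversely, given $j$, the map $q_*\maps[X,A']\to[X,K]$ is onto for all $X$, so $f_*$ is injective for all $X$. Since $q(\id-jq)\simeq0$, there is a chain map $g$ with $\id-jq\simeq fg$. Then $fgf\simeq f$, so $gf\simeq\id$. The map $\id-fg\simeq jq$ is annihilating.
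\end{proof}

\begin{lemma}\label{lem:beta}
The class $\beta$ vanishes if and only if $q$ is coannihilating. In that case there is an $A_\infty$-structure on $A$ for which $f$ is extendable.
\end{lemma}

\begin{proof}
For $P_+\in\cF_1\cH(A',K)$ of degree $0$, the map $q+P_+\maps C(A')\to K$ is a chain map exactly when $d_KP_+-P_+\delta'=q\mu'$. This proves the first assertion.

Write such a chain map as $qU+t\pi$, with $U\in\id+\cF_1$ and $\pi\in\cF_1\cH(A',A)$. Replace $\delta'$ by $\hat U\delta'\hat U^{-1}$ and $\pi$ by $\pi\hat U^{-1}$. This changes $\mu'$ by an isotopy and makes $U=\id$. The two components of the chain map equation now read
\[
\mu'=f\pi,\qquad d\pi+\pi\delta'=0 .
\]
Put $\mu=\pi\hat f$ and $\delta=\tilde d+\tilde\mu$. Then $\cR(f)=\mu'\hat f-f\mu=0$, so $\delta'\hat f=\hat f\delta$ by (F1). Hence $d\mu+\mu\delta=(d\pi+\pi\delta')\hat f=0$. Thus $\mu$ is an $A_\infty$-structure, and $f$ is a morphism.
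\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Lemma~\ref{lem:alpha} and the equivalence of (a) and (b) in Theorem~\ref{thm:isotopy}.

In part (2), the conditions are necessary by (b), (c) and the two lemmas. They are sufficient by Lemma~\ref{lem:beta} and part~(1). Suppose that $\mu'$ is isotopic to $\Tr_{f,g,h}(\mu)$, and also to an explicit transfer of $\bar\mu$ over $f$. Then $gf\maps(A,\bar\mu)\to(A,\mu)$ is extendable by (b) and (c). By (T2) so is $\id_A$, which proves uniqueness.

Part (3) follows from part (1) and Proposition~\ref{prop:kappa} below.
\end{proof}

The next two examples concern part (3). In both, $f=\id$ and the differential is zero. By Theorem~\ref{thm:isotopy}, Question~\ref{Q1} then asks whether $\mu$ and $\mu'$ are isotopic.

\begin{example}\label{ex:phantom}
The class $\kappa$ contains more information than all the finite-order obstructions together. Let $R=\Q$. Let $A$ have a basis consisting of $x,y_1,y_2,\ldots$ in degree $0$ and $z_1,z_2,\ldots$ in degree $-1$. For $n\ge1$ put
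\[
\mu(x^ny_n)=\mu'(x^ny_n)=z_n,\qquad \mu'(x^{n+2})=-z_n ,
\]
with all other values on basis words zero. These are $A_\infty$-structures, since they vanish on words that contain some $z_n$.

Let $U\in\id+\cF_1$ have $U(xx)=y_1+\dots+y_N$ as its only nonzero higher value. Then $\cR(U)$ is nonzero only on the words $x^{n+2}$ with $n>N$. So $\mu$ and $\mu'$ are isotopic up to any given arity. For an arbitrary $U\in\id+\cF_1$, however, the coefficient of $z_n$ in $\cR(U)(x^{n+2})$ is $c_n-1$, where $c_n$ is the coefficient of $y_n$ in $U(xx)$. Almost all $c_n$ vanish, so there is no isotopy, and $\kappa\ne0$.
\end{example}

\begin{example}\label{ex:charp}
Let $\kk$ be a field of characteristic $p>0$, and let $A$ have dimension two in each of the degrees $0$ and $-1$. The dual of $C(A)$ is the augmentation ideal $\mathfrak m$ of a completed free algebra $\kk\langle\!\langle x,y,r,s\rangle\!\rangle$, with $x,y$ of degree $0$ and $r,s$ of degree~$1$. For $c\in\kk$, let $\mu^{c}$ be the structure dual to the differential
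\[
D_cx=D_cy=0,\qquad D_cr=xy-yx,\qquad D_cs=y^p-x^{2p-2}y-cx^{2p}.
\]
Isotopies are dual to continuous dg algebra isomorphisms that are the identity modulo $\mathfrak m^2$. We claim that $\mu^c$ is isotopic to $\mu^0$ if and only if $c=a^p-a$ for some $a\in\kk$.

Suppose that $c=a^p-a$. The polynomial $(y+ax^2)^p-y^p-a^px^{2p}$ vanishes when $x$ and $y$ commute, and its monomials have length at least $3$. So it equals $\sum_l u_l(xy-yx)v_l$, where $u_l$ and $v_l$ are multiples of monomials in $x,y$, not both constant. Then
\[
x\mapsto x,\qquad y\mapsto y+ax^2,\qquad r\mapsto r,\qquad s\mapsto s+\textstyle\sum_l u_lrv_l
\]
carries $D_c$ to $D_0$. Conversely, compose any isotopy carrying $D_c$ to $D_0$ with the dg algebra map to $(\kk[[x]],0)$ that kills $y,r,s$. The composite sends $x$ to $x+O(x^2)$ and $y$ to $ax^2+O(x^3)$ for some $a\in\kk$, and it kills $D_cs$. The coefficient of $x^{2p}$ gives $a^p-a=c$.

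Thus $\mu^0$ and $\mu^1$ are not isotopic over $\mathbb F_p$, but become isotopic over a finite extension. A cycle that bounds after a field extension already bounds. Hence no cycle in a complex, formed compatibly with finite field extensions, can be a complete obstruction for Question~\ref{Q1} in characteristic $p$.
\end{example}

\subsection{Weak isomorphism and homotopy type over a field}\label{sec:field}
Let $R$ be a field. For an $A_\infty$-algebra $B$, define subspaces of $H(B)$ by
\[
Z(B)=\im\bigl(H(\Ann(B))\to H(B)\bigr),\qquad D(B)=\ker\bigl(H(B)\to H(C(B))\bigr),
\]
and put $\Gamma(B)=Z(B)/(Z(B)\cap D(B))$. Homotopy classes of chain maps are now the same as maps on homology. So $j$ is annihilating if and only if $\im j_*\subseteq Z(B)$, and $p$ is coannihilating if and only if $p_*D(B)=0$. Likewise $\alpha=0$ means $q_*Z(A')=H(K)$. Part~(2) of the Main Theorem takes the following form.

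\begin{corollary}\label{cor:field}
The structure $\mu'$ is isotopic to an explicit transfer over $f$ of some structure on $A$ if and only if $f_*$ is injective,
\[
D(A')\subseteq\im f_*\qquad\text{and}\qquad \im f_*+Z(A')=H(A').
\]
\end{corollary}

Call an algebra \textbf{reduced} if its differential is zero and $Z\subseteq D$. By the corollary, these are the minimal algebras that do not come from a proper subspace by transfer. Recall that two algebras are weakly equivalent if they are joined by a zig-zag of extendable quasi-isomorphisms. By (T3), a single arrow in either direction suffices.

\begin{proposition}\label{prop:core}
Every $A_\infty$-algebra $B$ is weakly isomorphic to a product $B_0\times L_\triv$ with $B_0$ reduced. In any such decomposition $H(L)\cong\Gamma(B)$. The graded space $\Gamma(B)$ and the weak isomorphism class of $B_0$ are invariants of weak equivalence.
\end{proposition}

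\begin{proof}
Extendable maps preserve $D$. Let $w$ be an extendable quasi-isomorphism with homotopy inverse $w'$. Then $w\circ\row{\id,j}\circ(w'\times\id)\simeq\row{\id,wj}$. By (T1)--(T3), $w_*$ therefore identifies the subspaces $Z$, as well as the subspaces $D$. Using (T1) and the inclusions and projections of a product, we also get
\begin{equation}\label{eq:ZD}
Z(B_0\times L_\triv)=Z(B_0)\oplus H(L),\qquad D(B_0\times L_\triv)=D(B_0)
\end{equation}
for any algebra $B_0$. If $B_0$ is reduced, this gives $\Gamma(B_0\times L_\triv)\cong H(L)$.

For existence, write $Z(B)=(Z(B)\cap D(B))\oplus V$, and then $H(B)=B_0\oplus V$ with $D(B)\subseteq B_0$. Choose chain maps $f\maps B_0\to B$ and $g\maps B\to B_0$ that induce the inclusion and the projection. Then $gf=\id$. Lemma~\ref{lem:beta} gives a structure $\mu$ on $B_0$ that makes $f$ extendable, and $\id-fg$ is annihilating because $V\subseteq Z(B)$. By Theorem~\ref{thm:isotopy}, the structure of $B$ is isotopic to $\Tr_{f,g,0}(\mu)=f\mu\hat g$. This is the structure of $B_0\times(\ker g)_\triv$. By \eqref{eq:ZD}, $Z(B_0)=Z(B)\cap B_0\subseteq D(B_0)$.

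For invariance, let $w\maps B_0\times L_\triv\to B_0'\times L'_\triv$ be an extendable quasi-isomorphism, with $B_0$ and $B_0'$ reduced. Its component $B_0\to B_0'$ is extendable. By \eqref{eq:ZD}, this component agrees with $w_*$ on $D(B_0)$, and it induces the same map as $w_*$ on $B_0/D(B_0)=H/(Z+D)$. It is therefore bijective.
\end{proof}

We call $B_0$ the \textbf{core} of $B$. The next theorem covers Cases 4, 5 and 6 of \cite[Sec.~2]{MR} for arbitrary transfer data.

\begin{theorem}\label{thm:weq}
Let $\nu=\Tr_{f,g,h}(\mu)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The algebras $(A',\mu')$ and $(A',\nu)$ are weakly isomorphic.
\item They are weakly equivalent.
\item The algebras $(A',\mu')$ and $(A,\mu)$ have weakly isomorphic cores, and
\[
\Gamma(A',\mu')\cong\Gamma(A,\mu)\oplus\coker f_* .
\]
\end{enumerate}
If $H(A')$ is finite-dimensional in each degree, the condition on $\Gamma$ can be omitted.
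\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:cone}, $(A',\nu)$ is weakly equivalent to $A\times K_\triv$. So it has the same core as $A$, and $\Gamma(A',\nu)\cong\Gamma(A,\mu)\oplus\coker f_*$. This gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

If (iii) holds, the two algebras are weakly isomorphic to $B_0\times L_\triv$ and $B_0\times L'_\triv$ with $H(L)\cong H(L')$. The spaces of boundaries of $L$ and $L'$ are both isomorphic to that of $A'$. Hence $L\cong L'$ as complexes, which proves (i). The last assertion follows by counting dimensions in $H(B)\cong B_0\oplus\Gamma(B)$.
\end{proof}

\section{Linear obstruction theory for $A_\infty$-morphisms}\label{sec:obst}

We first prove (T1)--(T3), over any ring. We then construct the class $\kappa$.

\subsection{From bimodule morphisms to algebra morphisms}\label{sec:integrate}

\begin{proposition}\label{prop:integrate}
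Let $(B,\omega)$ be an $A_\infty$-algebra. A chain map $j\maps L\to B$ is annihilating if and only if $\row{\id,j}\maps B\times L_\triv\to B$ is extendable.
\end{proposition}

\begin{proof}
Let $M$ extend $\row{\id,j}$. Its restriction to $C(B)$ is an isotopy $U$ from $B$ to itself. Replacing $M$ by $U^{-1}\odot M$, we may assume that $U=\id$. Let $\phi$ be the restriction of $M$ to $C(B;L)$. On $C(B;L)$ we have $\hat M=\tilde\phi$, so $\partial\phi$ is the restriction of $\cR(M)=0$.

Conversely, let $\phi$ be a cycle with $\phi|_L=j$. Write $T(X)=R\oplus C(X)$. We extend coalgebra maps by $1\mapsto1$ and codifferentials by $1\mapsto0$. Cutting a word at its first letter from $L$ gives
\begin{equation}\label{eq:cut}
C(B\oplus L)=C(B)\ \oplus\ \bigl(T(B)\ot L\ot T(B\oplus L)\bigr).
\end{equation}
No higher operation of $B\times L_\triv$ has an input or an output in $L$. So \eqref{eq:cut} is a decomposition of complexes, with the tensor product differential on the second summand.

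Define $M$ by induction on the length of words. On the first summand it is $\id_B\in\cH(B,B)$, and on the second
\[
M(a\ot l\ot x)=\phi\bigl(a\ot l\ot\hat M(x)\bigr).
\]
Its linear part is $\row{\id,j}$. Summing over all deconcatenations $a=a'a''$ and $x=x'x''$, and using that $\hat M$ is a coalgebra map, we get
\[
\hat M(a\ot l\ot x)=\sum a'\ot\phi\bigl(a''\ot l\ot\hat M(x')\bigr)\ot\hat M(x'')
=\tilde\phi\bigl(a\ot l\ot\hat M(x)\bigr).
\]
We show that $\cR(M)=0$ by induction on length. This is clear on $C(B)$. For a word $a\ot l\ot x$, the induction hypothesis and (F1) give $\delta\hat M(x)=\hat M\delta(x)$. Therefore
\begin{align*}
(d+\omega)\hat M(a\ot l\ot x)&=(d+\omega)\tilde\phi\bigl(a\ot l\ot\hat M(x)\bigr)
=\phi\delta\bigl(a\ot l\ot\hat M(x)\bigr)\\
&=\phi(\id\ot\id\ot\hat M)\delta(a\ot l\ot x)=M\delta(a\ot l\ot x).\qedhere
\end{align*}
\end{proof}

\subsection{Lifting chain maps}\label{sec:lift}
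The case $jp=0$ of the next statement is \cite[Proposition~14]{MR}; see also \cite{M24}.

\begin{corollary}\label{cor:perturb}
Let $u\maps X\to B$ be extendable, $p\maps X\to L$ coannihilating and $j\maps L\to B$ annihilating. Then every chain map homotopic to $u+jp$ is extendable.
\end{corollary}

\begin{proof}
The map $u+jp=\row{\id,j}\circ(u,p)$ is extendable by Proposition~\ref{prop:integrate}. A null-homotopic map $X\to B$ factors as $j'p'$ through the contractible complex $\Cone(\id_X)$. Both factors are null-homotopic, so $j'$ is annihilating and $p'$ is coannihilating. Hence $(u+jp)+j'p'$ is extendable as well.
\end{proof}

The following is known for $A_\infty$-algebras; compare \cite{M24} and \cite[Theorem~10.4.4]{LV}. We give a proof that also applies in Sec.~\ref{sec:Pinf}.

\begin{proposition}\label{prop:inverse}
If $u\maps B\to Y$ is an extendable chain homotopy equivalence, then every homotopy inverse $r$ of $u$ is extendable.
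\end{proposition}

\begin{proof}
Factor $\id-ru=j'p'$ through $\Cone(\id_B)$. Replacing $Y$, $u$ and $r$ by $Y\times\Cone(\id_B)_\triv$, $(u,p')$ and $\row{r,j'}$, we may assume that $ru=\id$. Let $U$ extend $u$, and put $V=\id_Y+(U-u)\odot r$. Then $V\odot u=U$. After replacing $\delta_Y$ by $\hat V^{-1}\delta_Y\hat V$, we may also assume that $u$ is a strict morphism.

Suppose that $F\in r+\cF_1$ satisfies $F\odot u=\id$ and $\cR(F)\in\cF_n$. For $n=1$ we can take $F=r$. Let $c\in\Hom(C_n(Y),B)$ be the weight $n$ part of $\cR(F)$. If $\omega$ is the structure of $B$, then
\[
(d+\omega)(\delta_B\hat F-\hat F\delta_Y)+\cR(F)\delta_Y=0 .
\]
By (F1), the weight $n$ part of this identity says that $c$ is a cycle. Since $\cR(F)\hat u=\cR(\id)=0$, this cycle lies in the kernel of the restriction map
\[
\Hom(C_n(Y),B)\longrightarrow\Hom(C_n(B),B).
\]
This map is split surjective, and it is a homotopy equivalence by (F3). Its kernel is therefore acyclic, so $-c$ is the boundary of some $v$ in the kernel. Then $(F+v)\odot u=\id$ and $\cR(F+v)\in\cF_{n+1}$. In the limit we obtain a weak morphism extending~$r$.
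\end{proof}

\subsection{The curvature class}\label{sec:kappa}
From now on $\Q\subseteq R$. Let $N=\prod_{w\ge1}N^{(w)}$ be a graded module with a weight decomposition, and let $\cF_n$ be the part of weight at least $n$. Let $\hat S(N)=R\oplus\hat S_+(N)$ be the graded symmetric algebra on $\bigoplus_wN^{(w)}$, completed with respect to total weight.

A \textbf{point} of $N$ is a degree $0$ element $u\in\prod_w\Lambda\ot N^{(w)}$, where $\Lambda$ is any free graded commutative $R$-algebra on finitely many variables. All linear maps are extended $\Lambda$-linearly. Put $\Exp(u)=\sum_k u^k/k!$, computed in the symmetric algebra. A \textbf{polynomial map} $\Theta\maps N\to N'$ is a rule on points of the form
\[
\Theta(u)=\theta(\Exp(u)),
\]
where $\theta\maps\hat S(N)\to N'$ is linear and satisfies $\theta(\cF_n)\subseteq\cF_n$ for all $n$.

If $u=\sum_l\lambda_lu_l$ with independent variables $\lambda_l$, then the coefficient of $\lambda_1\cdots\lambda_k$ in $\Theta(u)$ is $\pm\theta(u_1\cdots u_k)$. So $\Theta$ determines $\theta$, which we call its \textbf{linearization}. For the same reason, if $\Theta$ takes values in $\cF_n$, then so does $\theta$. By symmetrization, every series $\sum_{k\geq0}\theta_k(u,\ldots,u)$ of multilinear maps that do not lower total weight is a polynomial map. In particular, composites of degree $0$ polynomial maps are polynomial.

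Now fix $\mu$, $f$ and $\mu'$, and put $\cM=\cF_1\cH(A,A')$. Since $f$ is a chain map, $u\mapsto\cR(f+u)$ is a polynomial map $\cM\to\cM$ of degree $-1$. Define $Q\maps\hat S(\cM)\to\hat S_+(\cM)$ as the linearization
\[
Q(\Exp(u))=\cR(f+u)\cdot\Exp(u).
\]
This is the symmetrization, twisted by $f$, of the convolution codifferential of \cite[Sec.~5.2]{MR}; compare \cite{DHR}.

Adjoin to $\Lambda$ a variable $\epsilon$ of degree $1$, so that $\epsilon^2=0$. For a degree $0$ element $F$ between any two algebras, put $F^\epsilon=F+\epsilon\cR(F)$. By (F1),
\begin{equation}\label{eq:flow}
\widehat{F^\epsilon}=(1+\epsilon\delta')\,\hat F\,(1-\epsilon\delta),
\end{equation}
where $\delta$ and $\delta'$ are the codifferentials of the source and the target. From this and (F4) we get
\begin{equation}\label{eq:rules}
(F'\odot F)^\epsilon=F'^{\,\epsilon}\odot F^\epsilon,\qquad (F,F')^\epsilon=(F^\epsilon,F'^{\,\epsilon}).
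\end{equation}
Weak morphisms satisfy $F^\epsilon=F$. For a point $u$ of $\cM$, define $u^\epsilon$ by $f+u^\epsilon=(f+u)^\epsilon$. Then
\begin{equation}\label{eq:Q}
\Exp(u^\epsilon)=(1+\epsilon Q)\Exp(u).
\end{equation}
If $\eta$ is a second variable of degree $1$, then \eqref{eq:flow} and $\delta^2=\delta'^2=0$ give $(u^\eta)^\epsilon=u^{\epsilon+\eta}$. Comparing coefficients of $\epsilon\eta$ by means of \eqref{eq:Q}, we find $Q^2=0$.

In particular $Q(1)=\mu'\hat f-f\mu$ is a cycle, and we define
\[
\kappa=[\,\mu'\hat f-f\mu\,]\in H_{-1}\bigl(\hat S_+(\cM),Q\bigr).
\]

\subsection{An isotopy as a center of mass}\label{sec:bary}

\begin{proposition}\label{prop:kappa}
If $f$ is extendable, then $\kappa=0$. If $\alpha=0$ and $\kappa=0$, then $\mu'$ is isotopic to an explicit transfer of $\mu$ over $f$.
\end{proposition}

\begin{proof}
The class $\kappa$ vanishes if and only if there is an element $z\in1+\hat S_+(\cM)$ of degree $0$ with $Qz=0$. If $f+u$ is a weak morphism, take $z=\Exp(u)$.

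Now assume that $\alpha=0$ and that $z$ is given. We treat $z$ as a distribution of total mass one, and we average formula \eqref{eq:isotopy} against it.

\smallskip\noindent\emph{Step 1: integration.}
For a polynomial map $\Theta$ on $\cM$ with linearization $\theta$, put $\int\Theta=\theta(z)$. This operation is linear, and it commutes with linear maps of the target that preserve the filtration. The integral of a constant is that constant. If $\Theta$ takes values in $\cF_n$, then $\int\Theta\in\cF_n$.

For $\Theta$ of degree $0$, define $\dot\Theta$ by $\Theta(u^\epsilon)=\Theta(u)+\epsilon\dot\Theta(u)$. By \eqref{eq:Q}, the linearization of $\dot\Theta$ is $\theta Q$. Hence
\begin{equation}\label{eq:stokes}
\textstyle\int\dot\Theta=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the center of mass.}
By Lemma~\ref{lem:alpha}, there are transfer data for which $e$, and hence $i$, is annihilating. Let $\nu$, $G$ and $P$ be as in \eqref{eq:transfer}. By Proposition~\ref{prop:integrate}, $\row{\id,i}$ extends to a weak morphism $M\maps(A',\mu')\times K_\triv\to(A',\mu')$. For a point $u$ of $\cM$, put
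\[
\Phi(u)=M\odot\bigl((f+u)\odot G,\,P\bigr).
\]
Its linear part is $fg+iq=\id$, although it need not be a weak morphism.

Identify $\g=\cF_1\cH(A',A')$ with the Lie algebra of weight-lowering coderivations of $C(A')$. Then $[\cF_m,\cF_n]\subseteq\cF_{m+n}$. The exponential is a bijection from the points of $\g$ to the coalgebra maps $\widehat{\id+v}$, where $v$ is a point of $\g$. The logarithm of $\widehat{\id+v}$ is polynomial in $v$. So $X(u)=\log\widehat{\Phi(u)}$ is a polynomial map $\cM\to\g$.

For $y\in\g$ of degree $0$, let $X_y=\BCH(X,-y)$, where $\BCH$ is the Baker--Campbell--Hausdorff series. Then $X_y+y$ is the sum of $X$ and of iterated brackets, each of which involves both $X$ and $y$. Hence $y\equiv y'$ modulo $\cF_n$ implies
\[
\textstyle y+\int X_y\equiv y'+\int X_{y'}\pmod{\cF_{n+1}} .
\]
Since $\g$ is complete, the map $y\mapsto y+\int X_y$ has a fixed point. We fix this $y$ and write $Y=X_y$. Thus
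\begin{equation}\label{eq:center}
\textstyle\int Y=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: the center of mass is an isotopy.}
Let $\mu''$ be the structure with codifferential $\delta''=\exp(y)\,\delta_\nu\exp(-y)$. It is isotopic to $\nu$. We show that $\Delta=\delta'-\delta''\in\g$ is zero.

As $M$, $G$ and $P$ are weak morphisms, \eqref{eq:rules} gives $\Phi(u^\epsilon)=\Phi(u)^\epsilon$, with source $(A',\nu)$ and target $(A',\mu')$. We have $\exp Y(u)=\widehat{\Phi(u)}\exp(-y)$, so \eqref{eq:flow} yields
\begin{align*}
\exp Y(u^\epsilon)&=(1+\epsilon\delta')\,\exp Y(u)\,(1-\epsilon\delta'')\\
&=\exp(\epsilon\Delta)\,(1+\epsilon\delta'')\,\exp Y(u)\,(1-\epsilon\delta'')\\
&=\exp(\epsilon\Delta)\,\exp\bigl(Y(u)+\epsilon[\delta'',Y(u)]\bigr).
\end{align*}
Taking logarithms and using $\epsilon^2=0$, we obtain
\[
\dot Y=[\delta'',Y]+\Delta+W,
\]
where $W$ is a series of iterated brackets, each with one entry $\Delta$ and at least one entry $Y$. Integrate this identity. By \eqref{eq:stokes} and \eqref{eq:center}, we get $\Delta=-\int W$.

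If $\Delta\in\cF_n$, then $W$ takes values in $\cF_{n+1}$, and so $\Delta\in\cF_{n+1}$. Hence $\Delta=0$, and $\mu'=\mu''$ is isotopic to $\nu$.
\end{proof}

\section{Classifying one-sided transfers of $\cP_\infty$-algebras}\label{sec:Pinf}

Let $\Q\subseteq R$, and let $\cC$ be a symmetric dg cooperad with $\cC(0)=0$. We assume that its underlying graded cooperad has a weight grading $\cC=\bigoplus_{w\ge0}\cC^{(w)}$ with $\cC^{(0)}=R\cdot\id$, and that $d_\cC\,\cC^{(w)}\subseteq\bigoplus_{1\le v\le w}\cC^{(v)}$. The Koszul dual cooperad of a quadratic Koszul operad $\cP$ is of this kind, and its cobar construction $\Omega\cC$ is $\cP_\infty$. So is the bar construction of any augmented dg operad without constants, weighted by the number of vertices.

Redefine $C(A)$ as the cofree conilpotent coalgebra $\cC(A)$, with $C_w(A)=\cC^{(w)}(A)$. An $\Omega\cC$-structure is an element $\mu\in\cF_1\cH(A,A)$ of degree $-1$ such that $\delta=d_\cC+\tilde d+\tilde\mu$ squares to zero. Weak morphisms are the morphisms of the resulting dg coalgebras. We define the explicit transfer by \eqref{eq:transfer}. For $\cP_\infty$-algebras this unfolds to the usual tree formula \cite[Sec.~10.3]{LV}. The complex $\Ann(B)$ and the classes $\alpha$, $\beta$ and $\kappa$ are defined by the same formulas as before.

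\begin{theorem}\label{thm:Pinf}
The Main Theorem, Theorem~\ref{thm:isotopy} and Corollary~\ref{cor:depend} hold for $\Omega\cC$-algebras. If $R$ is a field, so do the results of Sec.~\ref{sec:field}. No side conditions on the transfer data are required.
\end{theorem}

\begin{proof}
The operator $d_\cC$ is the same for all algebras and has zero projection to the cogenerators. It follows that $\delta^2$ and $[\delta,\tilde x]$ are coderivations over the underlying graded cooperad, and that $\delta'\hat F-\hat F\delta$ is a coderivation along $\hat F$. Thus \eqref{eq:MC}, (F1), (F2) and (F4) remain valid.

In (F3), we give $C_w(A)$ the differential induced by $d$ and by the weight-preserving part of $d_\cC$. If $s$ is a homotopy between chain maps $u$ and $v$, then $\sum_l u^{\ot l}\ot s\ot v^{\ot(n-l-1)}$ is a homotopy between $u^{\ot n}$ and $v^{\ot n}$. Its average over the symmetric group is an equivariant homotopy. Hence $C_w(u)\simeq C_w(v)$, which proves (F3).

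The coalgebra $C(B\oplus L)$ is still graded by the number of factors from $L$, and $C(B;L)\cong L\ot C(B;R)$. The proofs above use nothing else about $C$, with one exception: the construction of $M$ in Proposition~\ref{prop:integrate} refers to the first letter of a word that lies in $L$. We replace that construction as follows.

Let $\phi\in\cN(L,B)$ be a degree $0$ cycle with $\phi|_L=j$. The coderivation $\tilde\phi$ commutes with the codifferential of $B\times L_\triv$, since $[\delta,\tilde\phi]$ has projection $\partial\phi=0$. It is locally nilpotent, because it lowers the number of factors from $L$. Hence $\exp(\tilde\phi)$ is a weak automorphism of $B\times L_\triv$, with linear part $(b,l)\mapsto(b+jl,\,l)$. Its composite with the projection to $B$ is a weak morphism extending $\row{\id,j}$.
\end{proof}

\end{document}
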